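# Rigorous bounds on the crossover exponent of the 3d diluted Heisenberg antiferromagnet in a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the $S=1/2$ Heisenberg antiferromagnet on the site-diluted cubic lattice give a crossover exponent $\phi=1.1(1)$, both at the percolation threshold and at the superfluid-to-Bose-glass (SF-BG) transition. The second finding has been read as a failure of the scaling form from which $\phi\ge2$ is usually derived. We prove lower bounds on $\phi$ that use no such form. At a distance $\delta$ from the percolation threshold, the ordering temperature is at most $C\delta\ln(L_\delta/\delta)$, where $L_\delta$ is the percolation correlation length. Hence $\phi\ge1$ if $L_\delta$ grows at most as a power, and the known resistor-network exponents raise the bound to $1.12(2)$. At the dilution-driven SF-BG transition we prove $\phi\ge 2z_T/3$, where the correlation length on the quantum-critical trajectory grows as $T^{-1/z_T}$. Thus $z_T=3$ alone implies $\phi\ge2$, while $\phi=1.1(1)$ requires $z_T\le1.8$. Both results rest on two correlation inequalities that we derive from the Lee–Yang theorem.

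***Introduction.*** The ordering temperature of disordered bosons vanishes at the SF-BG quantum critical point (QCP) as $T_c\sim|g-g_c|^\phi$. A scaling form for the free energy gives $\phi=\nu z$, and with $z=d$ and $\nu\ge2/d$ this yields $\phi\ge2$ [1]. Work on doped quantum magnets found $\phi\approx1.1$ instead [2], whereas simulations of other boson models found $\phi=2.7(2)$ [3].

Fan, Yu and Roscilde [4] simulated the diluted $S=1/2$ antiferromagnet down to $T=10^{-3}J$. In zero field they obtained $\phi=1.1(1)$, in agreement with Coniglio's resistor-network prediction [5] and with classical simulations [6]. They obtained the same value at the SF-BG transition. Since numerical work supports both $\nu\ge2/3$ and $z=3$ [2,3,7], they pointed to the scaling form as the assumption at fault.

Existing theorems do not decide these questions. Random-cluster comparisons bound $T_c$ near percolation only by an inverse logarithm, which is the correct behavior for Ising spins [8]. The bound $\nu\ge2/d$ of Chayes, Chayes, Fisher and Spencer [9] concerns a finite-size length, and it has been argued that the true correlation length can escape it [10]. For Ising ferromagnets, the Simon–Lieb inequality [11] connects the two lengths [9]. Heeney, Lis, Ryan and Ueltschi recently proved that inequality for the quantum XY model [12], but their method treats an $S^zS^z$ coupling only as a small perturbation.

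Here we obtain substitutes for the Simon–Lieb inequality at the Heisenberg point, with losses that are only polynomial in length and in $1/T$. They give power-law bounds on $T_c$ at both transitions of Ref. [4]. Proofs not given in the text are in the Supplemental Material (SM).

***Model and finite-size criterion.*** Each site of a cubic torus of even side is vacant with probability $x$, independently. We set $J=1$ and rotate one sublattice by $\pi$ about the field axis. The Hamiltonian on the occupied sites is then

$$\mathcal H=\sum_{\langle ij\rangle}\left(-S_i^xS_j^x-S_i^yS_j^y+S_i^zS_j^z\right)-h\sum_iS_i^z .\tag{1}$$

We also consider Eq. (1) on an arbitrary finite graph of degree at most 6. Throughout, $0\le h\le6$ and the temperature is $t=1/\beta\le1$. The letters $C,c$ denote absolute positive constants, distances are in the maximum norm, and a bar denotes the disorder average.

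The transverse correlations, taken to be zero at vacant sites, are

$$G_{ij}(\tau)=\langle S_i^+(\tau)S_j^-\rangle,\qquad \Gamma_{ij}=\max_{0\le\tau\le\beta}G_{ij}(\tau),\qquad \chi_{ij}=\int_0^\beta\langle S_i^x(\tau)S_j^x\rangle\,d\tau .$$

The matrix $e^{-\tau\mathcal H}$ is symmetric and nonnegative in the $S^z$ basis. Hence $G_{ij}=G_{ji}\ge0$ and $\chi_{ij}=\frac12\int G_{ij}\,d\tau$. Hölder's inequality gives $G_{ij}\le1$ and $|\partial_\tau G_{ij}|\le\|[\mathcal H,S_i^+]\|\le12$, so

$$\Gamma_{ij}^2/48\le\chi_{ij}\le\beta\,\Gamma_{ij}.\tag{2}$$

We call $(x,h,t)$ *paramagnetic* if $\overline{\Gamma_{ij}}\le Ae^{-a\|i-j\|^\gamma}$ on all tori, for some $A,a,\gamma>0$. The structure factor is then bounded and the order parameter vanishes. We write $t_c$ for the supremum of the non-paramagnetic temperatures $t\le1$.

**Lemma 1 (Simon inequality).** *In any graph, let $i\in B$ and $j\notin B$. Suppose $n$ bonds leave $B$, and let $\partial B$ be the set of their endpoints. Then*

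$$\Gamma_{ij}\le(3\beta n)^2\,\max_{w\in\partial B}\Gamma_{iw}\;\max_{w\in\partial B}\Gamma_{wj}.$$

The next lemma replaces monotonicity in the couplings, which is not available here.

**Lemma 2 (screening).** *Divide the sites of a graph into parts $I,W_1,W_2,E$, with bonds only within a part or between consecutive parts. Put $W=W_1\cup W_2$ and $\Omega=\beta|W|$, and for $i\in I$ put $X=\sum_{w\in W}\chi_{iw}$. If $E$ is replaced by any other exterior attached to $W_2$, the new correlations obey*

$$\Gamma'_{iw}\le C\,\Omega^3X^{1/6}\qquad(w\in W).$$

Let $Q_L$ be the cube $\|y\|\le L$, and let $S_L$ consist of the two layers $\|y\|=2L,\,2L+1$. A *completion* of a sample keeps its configuration in $Q_{2L+1}$ and attaches an arbitrary exterior to the outermost layer. The cube is *$\eta$-good* if $\Gamma_{iw}\le\eta$ for all $i\in Q_L$ and $w\in S_L$, in every completion. It is *good* if this holds with $\eta=(\beta L)^{-20}$. Goodness depends only on the vacancies in $Q_{2L+1}$.

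**Proposition.** *There are absolute constants $\varepsilon_0>0$ and $L_0$ with the following property. If, for one $L\ge L_0$, the cube fails to be good with probability at most $\varepsilon_0$, then $(x,h,t)$ is paramagnetic.*

***Percolation transition.*** Regard each bond as a unit resistor, and let $R(i,j)$ be the effective resistance. The complex-rotation method [13] gives, in any graph (SM, item 5),

$$\Gamma_{ij}\le e^{-tR(i,j)/2}.\tag{3}$$

This alone cannot exclude order, because resistances stay bounded on a percolating 3d cluster. The Proposition lets us use it at a single scale.

Let $x_p$ be the percolation threshold, and let $\mathcal C_L$ be the event that an occupied path joins $Q_L$ to the layer $\|y\|=2L$. Let $R_L$ be the resistance between these two sets. Define the percolation correlation length $L_\delta$ as the least $L\ge L_0$ with $\Pr_{x_p+\delta}(\mathcal C_L)\le\varepsilon_0/2$. It is finite because subcritical connections decay exponentially [14].

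**Theorem 1.** *(a) For all small $\delta>0$ and all $0\le h\le 6$,*

$$t_c(x_p-\delta,h)\le C\,\delta\,\ln(L_\delta/\delta).\tag{4}$$

*(b) If $\Pr_x[R_L<40\beta\ln(\beta L)]\le\varepsilon_0$ for some $L\ge L_0$, then $(x,h,t)$ is paramagnetic.*

Part (a) uses a fact about networks.

**Lemma 3.** *Suppose all effective resistances in a connected graph are at most $D$, where $D\ge1$. Delete each bond independently with probability $q\le2^{-14}/D$. Then two given sites $u,w$ become disconnected with probability at most $qR(u,w)$.*

*Proof of Theorem 1.* In every completion, $R(i,w)\ge R_L$ for $i\in Q_L$ and $w\in S_L$. Equation (3) and the Proposition then give (b).

For (a), put $L=L_\delta$ and $r=c/\delta$. Fix an occupied site $u\in Q_L$. Consider the connected sets $U\ni u$ of occupied sites in $Q_{2L}$ for which $R_U(u,y)\le r$ for all $y\in U$, the resistance being computed inside $U$. By Rayleigh monotonicity, their union is again such a set. We call it the *core* of $u$.

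Suppose some core reaches the layer $\|y\|=2L$. By Lemma 3 with $D=2r$, the event $\mathcal C_L$ survives the deletion of bonds with probability $q=2^{-15}/r$ at least half of the time. This deletion lowers $\Pr(\mathcal C_L)$ at least as much as raising $x$ by $c'q$, for an absolute constant $c'$ (SM, item 7). Choose $c$ so that $c'q=2\delta$. Then some core reaches the layer with probability at most $2\Pr_{x_p+\delta}(\mathcal C_L)\le\varepsilon_0$.

Suppose instead that no core reaches the layer, and let $U$ be the core of $u$. Let $W_2$ be the sites of $U$ that have an occupied neighbor outside $U$. Let $W_1$ be the other sites of $U$ adjacent to $W_2$, and let $I$ be the rest.

Since the core is maximal, $R_U(u,w)>r-1$ on $W_2$, and hence $R_U(u,w)>r-2$ on $W$. In particular $u\in I$. If $W$ is empty, $u$ is disconnected from $S_L$. Otherwise, Eqs. (2) and (3) on the isolated graph $U$ give $X\le\Omega e^{-t(r-2)/2}$, with $\Omega\le C\beta L^3$.

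Now attach the rest of any completion by Lemma 2, and apply Lemma 1 with $B=I\cup W_1$. This gives

$$\Gamma_{uj}\le C(\beta L)^{16}e^{-tr/12}\qquad(j\in S_L).$$

The cube is therefore good when $t\ge C\delta\ln(L_\delta/\delta)$, and the Proposition applies. ∎

Consider any field at which the transition lies at $x_p$; numerically this means $h\lesssim1$ [4]. Theorem 1 converts properties of classical percolation into bounds on $\phi$.

- If $L_\delta$ grows at most as a power of $1/\delta$, then (a) gives $\phi\ge1$. The measured exponent is $\nu_p=0.876$.
- Standard resistor scaling says that $R_L\ge L^{\tilde\zeta_R-o(1)}$, with probability tending to one, at $L\approx\delta^{-\nu_p}$. Part (b) then gives $\phi\ge\nu_p\tilde\zeta_R=1.12(2)$, with the values quoted in Ref. [4]. Coniglio's exponent is thus a lower bound for the quantum model.

The proof applies unchanged to bond dilution, where item 7 is unnecessary and no scaling input is needed. Let $\theta_n(p)$ be the probability of a connection to distance $n$ at bond density $p$. Feng proved that $\theta_n(p_c)\le Cn^{-\alpha}$ for some $\alpha>0$ [15]. For $p<p_c$, Menshikov's inequality [14] reads

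$$\theta_n(p)\le\theta_n(p_c)\exp\Big\{-(p_c-p)\Big[\frac{n}{\sum_{k=0}^n\theta_k(p_c)}-1\Big]\Big\}.$$

Together these give $L_\delta\le\delta^{-C}$. For bond dilution, therefore, $t_c\le C\delta\ln(1/\delta)$ holds unconditionally.

***SF-BG transition and $\phi$ exponent.*** In a strong field the QCP moves away from $x_p$, and geometry no longer controls it. The next theorem holds wherever the QCP lies.

**Theorem 2.** *Let $0<x<1$ and $L\ge L_0$. Suppose that on one torus of side greater than $4L+3$,*

$$\overline{\chi_{ij}}\le(t/L)^{200}\qquad\text{for }L\le\|i-j\|\le4L .$$

*Then $(x',h,t)$ is paramagnetic whenever $|x'-x|\le\sqrt{x(1-x)}\,(4L+3)^{-3/2}$.*

*Proof.* Let $\mathcal B$ be the event that the cube is not good. Apply Lemma 2 with $W=S_L$, so that $\Omega\le C\beta L^2$. On $\mathcal B$, some $i\in Q_L$ must have $\sum_{w\in S_L}\chi_{iw}\ge c(\beta L)^{-156}$ on the given torus. Markov's inequality gives

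$$\Pr\nolimits_x(\mathcal B)\le CL^5(\beta L)^{-44}\le\varepsilon_0^2/e,$$

provided $L_0$ is large enough.

The event $\mathcal B$ depends on only $N=(4L+3)^3$ sites, so we can change the measure in the spirit of Ref. [9]. By the Cauchy–Schwarz inequality,

$$\Pr\nolimits_{x'}(\mathcal B)^2\le\Pr\nolimits_x(\mathcal B)\Big[1+\frac{(x'-x)^2}{x(1-x)}\Big]^N\le\varepsilon_0^2 .$$

The Proposition now applies at $x'$. ∎

Take $x=x_c(0)$, so that varying $t$ traces the quantum-critical trajectory. Let $\xi(t)\ge2$ be the ordinary correlation length there: on large tori, $\overline{\chi_{ij}}\le t^{-b}e^{-\|i-j\|/\xi(t)}$ for some fixed $b$. Theorem 2 applies with $L$ a constant multiple of $\xi\ln(\xi/t)$. It yields, with a constant $c_0>0$ independent of $t$,

$$|x_c(t)-x_c(0)|\ge c_0\,\big[\xi(t)\ln(\xi(t)/t)\big]^{-3/2}.\tag{5}$$

If $\xi(t)\le t^{-1/z_T-o(1)}$ and $|x_c(t)-x_c(0)|=t^{1/\phi+o(1)}$, it follows that

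$$\boxed{\phi\ge\tfrac23\,z_T.}\tag{6}$$

The derivation uses neither a scaling form for the free energy nor the exponent $\nu$. It also does not assume that order is monotone in $x$, $h$ or $t$.

Equation (6) covers the dilution-driven cut of Ref. [4] directly. For the field-driven cut we need one geometric assumption. Suppose that near the QCP order occurs for $h<h_c(x,t)$, and that $h_c(x-\delta,t)\ge h_c(x,t)+s\delta$ with $s>0$ independent of $t$. Take $\delta$ equal to the right side of Eq. (5). The point $(x-\delta,h_c(x,0),t)$ is paramagnetic, so $h_c(x,0)-h_c(x,t)\ge s\delta$. Equation (6) follows again.

***Discussion and conclusions.*** At the percolation transition, the estimate $\phi=1.1(1)$ of Ref. [4] now has a rigorous lower bound behind it. At the SF-BG transition, giving up the scaling form of the free energy is not enough to allow $\phi<2$. If the correlation length at the QCP grows no faster than $t^{-1/3}$, then $\phi\ge2$ is a theorem.

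Conversely, an asymptotic value $\phi\le1.2$ requires $z_T\le1.8$. Temperature would then have to enter through a length much longer than the one set by $z=3$. The available evidence points the other way. In the link-current model, the dependence of the critical stiffness on inverse temperature is consistent with $z=3$ [7].

Our results do not determine $\phi$. They are lower bounds, and we have not proved that $z_T=3$. A percolative mechanism, for which one expects $z_T=\tilde\zeta_R\approx1.28$, is compatible with Eq. (6). The constants are also too large for a comparison at simulated sizes. What Eq. (6) provides is a direct test: any asymptotic value $z_T>1.8$, measured on the quantum-critical trajectory, rules out $\phi=1.1(1)$.

## Supplemental Material

**1. Lee–Yang property.** Let $\mathcal H_\lambda=\mathcal H-\lambda\sum_{w\in W}S_w^x$. Insert finitely many factors $1+a_mS^\pm_{i_m}$, at arbitrary imaginary times, into $\operatorname{Tr}e^{-\beta\mathcal H_\lambda}$. We claim that the result is nonzero if all $\operatorname{Re}a_m>0$ and either $\operatorname{Re}\lambda>0$ or $\lambda=0$. This is a form of the Asano–Suzuki–Fisher theorem [16], and we check the version needed.

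Call a polynomial *stable* if it has no zero when all its variables have positive real part. Represent an operator $M$ by $\sum\langle A|M|B\rangle z^Aw^B$, where $A,B$ are sets of up spins.

Asano's contraction lemma says that if a multi-affine polynomial $f_0+f_1z+f_2w+f_3zw$ is stable, then $f_0+f_3$ is stable in the remaining variables or vanishes identically. This is Lemma 1 of Ref. [17], after the substitution $z\to(1-z)/(1+z)$ in every variable. Products and traces are such contractions. It therefore suffices to check each factor of a Trotter product with time step $\epsilon$.

- The field gives $e^{-\epsilon h/2}+e^{\epsilon h/2}zw$, which is stable.
- The factor $1+aS^+$ gives $z(z^{-1}+w+a)$, which is stable in $(z,w,a)$. The same holds for $1+aS^-$. The transverse field is a Trotter product of such factors.
- A bond term of Eq. (1) equals $\frac14$ minus the projector on $(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$. Put $u_k=1/w_k$ and $\kappa=(e^\epsilon-1)/2$. Up to a nonvanishing factor, its polynomial is

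$$(z_1+u_1)(z_2+u_2)+\kappa(z_1+z_2)(u_1+u_2)=\tfrac14\big[(1+\kappa)s_0^2-s_1^2-\kappa s_2^2\big].$$

Here $s_0=z_1+z_2+u_1+u_2$, $s_1=z_1+u_1-z_2-u_2$ and $s_2=z_1+z_2-u_1-u_2$. This Lorentzian form is positive on the real part of the argument. At a zero, the imaginary part would be orthogonal to the real part and would have the same positive square. That is impossible, so the bond factor is stable.

The trace is positive for positive sources, so it does not vanish identically. Hurwitz's theorem then allows the limit $\epsilon\to0$.

**2. Proof of Lemma 1.** Insert two factors $1+p_mS^+$ and two factors $1+q_n^{-1}S^-$ at $\lambda=0$. Let $g_{mn}$ be the time-ordered two-point functions and $g_4$ the four-point function. By item 1 and conservation of total $S^z$, the polynomial

$$q_1q_2+p_1(g_{11}q_2+g_{12}q_1)+p_2(g_{21}q_2+g_{22}q_1)+g_4p_1p_2$$

is stable. Being homogeneous, it also has no zero with all variables in the upper half-plane.

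Let $q_1,q_2$ become real, and write the polynomial as $d+c_1p_1+c_2p_2+g_4p_1p_2$. By Hurwitz's theorem it vanishes identically or has no zero with $p_1,p_2$ in the upper half-plane. This forces $c_1c_2\ge dg_4$, since otherwise solving for $p_2$ maps that half-plane to itself. This is the Rayleigh inequality [18], also applied to four-point weights in Ref. [19]. It holds for all real $q_1,q_2$, so the discriminant gives

$$|g_4-g_{11}g_{22}-g_{12}g_{21}|\le2\sqrt{g_{11}g_{22}\,g_{12}g_{21}}.\tag{S1}$$

We now use a local Ward identity, as Ref. [20] does for classical spins. Insert $\sum_{u\in B}S_u^z$ at time $\tau$ into $G=G_{ij}(\sigma)$. The result is periodic in $\tau$ and has a single jump, of size $G$, at $\tau=\sigma$. Integrating its derivative gives

$$G=\frac12\sum_{u\in B,\ v\notin B,\ u\sim v}\ \int_0^\beta\big\langle{\rm T}\,S_i^+(\sigma)S_j^-(0)\,\big(S_u^-S_v^+-S_u^+S_v^-\big)(\tau)\big\rangle\,d\tau .$$

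Apply Eq. (S1) to both four-point functions. The pairing of $i$ with $j$ equals $G\,G_{uv}(0)\le G$ in both, and it cancels in the difference. The other pairing lies between $0$ and $b=\max_{\partial B}\Gamma_{iw}\max_{\partial B}\Gamma_{wj}$. Hence

$$G\le\tfrac12\beta n\,\big(b+4\sqrt{Gb}\,\big).$$

If $n=0$ then $G=0$. Otherwise $\beta n\ge1$, and this inequality implies $G\le(3\beta n)^2b$. ∎

**3. Proof of Lemma 2.** Let $m(\lambda)=\langle S_i^+\rangle$ for the Hamiltonian $\mathcal H_\lambda$. For real $\lambda$ it equals $\langle S_i^x\rangle$. By item 1, $m$ is analytic for $\operatorname{Re}\lambda>0$, and $1+am\ne0$ whenever $\operatorname{Re}a>0$. Hence $\operatorname{Re}m\ge0$. Harnack's inequality gives, for $0<\lambda<\mu$,

$$\lambda\,m(\mu)\le\mu\,m(\lambda),\qquad\lambda\,m(\lambda)\le\mu\,m(\mu).$$

As $\lambda\to0$ we have $m(\lambda)/\lambda\to X$. At $\lambda=1/\Omega$ the partition function has grown by at most $e^{1/2}$, and every term in the expansion of the numerator is nonnegative. Thus $m(1/\Omega)\ge X/(2\Omega)$. It follows that

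$$\frac{X}{2\Omega^2\mu}\le m(\mu)\le\mu X\qquad(\mu\ge1).\tag{S2}$$

We next show that a strong field on $W$ hides the exterior. With a prime denoting the new exterior, we claim

$$|m'(\mu)-m(\mu)|\le C\Omega^4/\mu^2\qquad(\mu\ge C\Omega^2).\tag{S3}$$

Up to a constant, $\mathcal H_\mu=\mathcal H+\mu\mathcal N$, where $\mathcal N$ counts the spins of $W$ flipped away from the $+x$ direction. Let $P$ project on $\mathcal N=0$. Replace each term of $\mathcal H$ by its average in this state of $W$. This gives $\mathcal H_0$, the sum of an operator on $I$ and an operator on $E$. The remainder $V=\sum_\alpha V_\alpha$ satisfies $PV_\alpha P=0$ and $\sum_\alpha\|V_\alpha\|\le v=9|W|$.

For $O=1$ and $O=S_i^x$, expand

$$\Phi(O)=\operatorname{Tr}\big(Oe^{-\beta(\mathcal H+\mu\mathcal N)}\big)\big/\operatorname{Tr}\big(Pe^{-\beta\mathcal H_0}\big)$$

in powers of $V$. Insert $P+P^\perp$ in each cyclic time interval between vertices. By Hölder's inequality, a $P$ interval contributes at most 1. A $P^\perp$ interval of length $\ell$ contributes at most $(\operatorname{Tr}_WP^\perp e^{-\beta\mu\mathcal N})^{\ell/\beta}\le e^{-\mu\ell/2}$.

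Put $\rho=C\Omega^2/\mu$. The terms with no $P$ interval sum to at most $e^{\beta v-\beta\mu/2}=O(\rho^2)$.

In the other terms, no vertex joins two $P$ intervals. A term with $k\ge1$ intervals of type $P^\perp$ therefore has $l\le k$ intervals of type $P$, and $k+l$ vertices. There are at most $2^{k+l}$ such patterns, and each time integral is at most $\beta^l(2/\mu)^k$. The terms with a given $k$ thus sum to at most $\rho^k$, and those with $k\ge2$ sum to $O(\rho^2)$.

For $k=1$, two vertices flip and then restore the same spins of $W$. A vertex that acts on $I$ flips one spin of $W_1$, and a vertex that acts on $E$ flips one spin of $W_2$. No nonzero pair therefore acts on both $I$ and $E$. Since $\mathcal H_0$ does not couple $I$ to $E$,

$$\Phi(O)=\langle O\rangle_0(1+f)+a(O)+O(\rho^2).$$

Here $a(O)$ collects the pairs that act on $I$, and $f$ collects the rest. Both are $O(\rho)$. The number $f$ does not depend on $O$, while $\langle O\rangle_0$ and $a(O)$ do not depend on $E$. In the ratio $m=\Phi(S_i^x)/\Phi(1)$, the number $f$ cancels up to $O(\rho^2)$. This proves Eq. (S3).

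Combining Eqs. (S2) and (S3) gives

$$X'\le2\Omega^2\big(\mu^2X+C\Omega^4/\mu\big).$$

The choice $\mu=(\Omega^4/X)^{1/3}$ yields $X'\le C\Omega^5X^{1/3}$. If $X=0$, let $\mu\to\infty$ instead. If the chosen $\mu$ is below $C\Omega^2$, then $X\ge c\Omega^{-2}$, and the same bound follows from $X'\le\Omega$. Equation (2) completes the proof. ∎

**4. Proof of the Proposition.** This is a simple multiscale argument of the type used in Ref. [21]. Suppose a cube of scale $L\ge L_0$ fails to be $\eta$-good with probability at most $\varepsilon$, where $\eta\le(\beta L)^{-20}$. We show that a cube of scale $100L$ fails to be $\eta^2$-good with probability at most $400^6\varepsilon^2$.

Consider the small cubes centered at the points of $L\mathbb Z^3$ with norm at most $198L$, and call one *bad* if it is not $\eta$-good. Cubes whose centers are more than $4L$ apart are independent. Outside an event of probability $400^6\varepsilon^2$, all bad centers therefore lie within $4L$ of one point $y_*$.

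Fix a completion of the large cube and a site $j\in S_{100L}$. From a site $y$, make one step as follows.

- If the nearest center is not bad, apply Lemma 1 with $B$ the cube of radius $2L$ around that center.
- Otherwise, first apply Lemma 1 with $B$ the cube of radius $5L$ around $y_*$, using $\Gamma\le1$. The center nearest to the resulting site is not bad, so proceed from there as in the first case.

Each step produces a site $y'$ with $\|y'-y\|\le13L$ and

$$\Gamma_{yj}\le C(\beta L^2)^4\eta\,\Gamma_{y'j}\le\eta^{1/2}\,\Gamma_{y'j},$$

provided $L_0$ is large. Four steps from any $i\in Q_{100L}$ stay within the allowed region and give $\Gamma_{ij}\le\eta^2$. Moreover $\eta^2\le(100\beta L)^{-20}$, so the argument can be repeated.

Take $\varepsilon_0=400^{-6}/2$. At scale $L_k=100^kL$, the cube is $\eta^{2^k}$-good except with probability at most $2^{-2^k}$. For $\|i-j\|>2L_k+1$, one more use of Lemma 1 gives $\overline{\Gamma_{ij}}\le2\cdot2^{-2^k}$. This is the required decay, with $\gamma=\ln2/\ln100$. ∎

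**5. Proof of Eq. (3).** If $i$ and $j$ lie in different clusters, then $\Gamma_{ij}=0$. Otherwise let $\psi$ be the electric potential of a total current $t$ between them, with $\psi_j-\psi_i=tR(i,j)$. Then $|\nabla\psi|\le t\le1$ on each bond, and $\sum(\nabla\psi)^2=t^2R$.

Conjugate every operator in $G_{ij}(\tau)$ by $\exp(\sum_y\psi_yS_y^z)$. The two spin operators produce a factor $e^{-tR}$. The Hamiltonian gains an anti-Hermitian term and a Hermitian term of norm at most $\frac12\sum(\cosh\nabla\psi-1)\le t^2R/2$. The Trotter formula and Hölder's inequality then give $G_{ij}(\tau)\le e^{-tR+\beta t^2R/2}=e^{-tR/2}$. ∎

**6. Proof of Lemma 3.** Exponential bounds on the number of minimal cuts in transient graphs appear in Ref. [22]. Here we need a bound linear in $D$ for each bond of the cut.

A minimal cut $F$ between $u$ and $w$ divides the graph into connected parts $A\ni u$ and $B\ni w$. Let $\mathcal T$, $\mathcal T_A$ and $\mathcal T_B$ count the spanning trees of the graph and of the two parts. Kirchhoff's two-forest formula reads

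$$R(u,w)=\sum_F\mathcal T_A\mathcal T_B/\mathcal T.$$

We claim that for $|F|=k$,

$$\mathcal T\le(2^{14}D)^{k-1}\,\mathcal T_A\mathcal T_B.\tag{S4}$$

Given this, the disconnection probability is at most $\sum_Fq^{|F|}\le qR(u,w)$, as required.

Consider currents $f_e$ on $F$ with zero sum. Let $M_0(f)=\sum f_e^2$, and let $M_A(f)$ and $M_B(f)$ be the least energies needed to route these currents inside $A$ and $B$. All determinants below are taken in an integer basis of the zero-sum vectors. The number of spanning trees is the Gram determinant of the lattice of integer cycles. Projecting out the cycles of $A$ and $B$ gives

$$\frac{\mathcal T}{\mathcal T_A\mathcal T_B}=\det(M_0+M_A+M_B)\le\frac{\det(DM_0+M_A)\,\det(DM_0+M_B)}{\det(DM_0)}.$$

The last step uses $D\ge1$ and $\det(1+Y+Y')\le\det(1+Y)\det(1+Y')$ for $Y,Y'\ge0$. The denominator equals $kD^{k-1}$. It remains to show that $\det(DM_0+M_A)\le(128D)^{k-1}$; the same argument applies to $B$.

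The form $DM_0+M_A$ is the energy of the network $A$ with a leg of resistance $D$ attached for each bond of $F$. Divide the $k$ tips of the legs into two nonempty groups, held at potentials 0 and 1. Let $\psi$ be the resulting potential and $\mathcal E$ its energy. We show that $\mathcal E\ge1/(64D)$.

This is immediate if $\psi$ drops by at least $1/4$ across some leg or bond. Otherwise, since $A$ is connected, some site of $A$ has $|\psi-\frac12|\le\frac18$. The function $(\frac14-|\psi-\frac12|)_+$ is at least $1/8$ there and vanishes at the foot of every leg. Extend it by zero to $B$. Its energy in the original graph is at most $\mathcal E$, so $(1/8)^2\le D\mathcal E$.

Now short the tips together one pair of groups at a time, as in the contraction argument of Ref. [23]. With $m$ groups, the network reduces to conductances $c_{ab}\ge0$ between groups. The bound just proved gives $\sum_{a<b}c_{ab}\ge m/(128D)$. Foster's theorem says that $\sum_{a<b}c_{ab}R_{ab}=m-1$. Some pair therefore has $R_{ab}\le128D$, and we short that pair.

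The $k-1$ dipoles chosen in this way form an integer basis, and the successive resistances are their squared Gram–Schmidt norms. Their product is the determinant, which proves Eq. (S4). ∎

**7. Deleting bonds and deleting sites.** We use the pivotal comparison of Ref. [24]. Let $\pi(p,s)$ be the probability of $\mathcal C_L$ when sites are present with probability $p$ and bonds with probability $s$.

Suppose a site $y$ is occupied and pivotal. Choose a shortest crossing path, which must contain $y$, and vacate the neighbors of $y$ that are not on it. The path survives, and the only usable bonds at $y$ are now those of the path. Each of them is therefore pivotal.

This operation changes at most six sites. Russo's formula then gives $\partial_p\pi\le C\,\partial_s\pi$, uniformly in $L$ and $s$, for $p$ near the threshold. Integrating along a straight line yields $\pi(p,1-q)\le\pi(p-q/C,1)$ for small $q$, which is the comparison used in Theorem 1. ∎
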